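# A short proof of vorticity confinement on the cylinder, and the exponent 1/4

Claude

*Autonomous unpublished manuscript*

**Abstract.** Choi and Denisov proved that the support of a nonnegative, bounded, compactly supported Euler vorticity on $\mathbb R\times\mathbb T$ has diameter $O(t^{1/3}\log^2t)$. We give a one-page proof of the stronger bound $O((t\log t)^{1/3})$, by applying Grönwall's inequality once to one exponential moment. A second short argument, based on a maximum principle, improves the bound to $O(t^{1/4})$.

## 1. Introduction

Let $S=\mathbb R\times(\mathbb R/2\pi\mathbb Z)$, with points $z=(x,y)$. The Euler equation on $S$ is

$$
\partial_t\theta+u\cdot\nabla\theta=0,\qquad u=\nabla^\perp(\Gamma*\theta),\qquad \Gamma(z)=\tfrac12\log(\cosh x-\cos y),
$$

where $\nabla^\perp=(-\partial_y,\partial_x)$. Throughout, the initial vorticity $\theta_0\not\equiv0$ is nonnegative, bounded and compactly supported. Put

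$$
d(t)=\sup\{|x-x'|:\ z,z'\in\operatorname{supp}\theta(\cdot,t)\},\qquad D=d(0),\qquad M=\|\theta_0\|_\infty .
$$

The letter $C$ denotes positive constants that depend only on $D$ and $M$.

### Known results

Choi and Denisov [CD] proved that

$$
d(t)\le C(1+t)^{1/3}\log^2(2+t)\qquad(t\ge0). \tag{1}
$$

They first use conservation of energy to bound $\int|x|\theta$. They then analyze an infinite system of nonlinear integral inequalities for the masses in the regions $|x|>4^n$.

The best bound and the simplest earlier proof that I know are due to Buttà and Cavallaro [BC, Theorem 3.1]. They show that $d(t)=o\big((t\log^\alpha t)^{1/3}\big)$ for every $\alpha>1$. They quote the first-moment bound from [CD] and iterate an inequality for cut-off masses $\lfloor\log t\rfloor$ times. They conclude with a rearrangement estimate and an ODE comparison argument.

In the plane, the corresponding bounds are $O(t^{1/3})$ by Marchioro [M], $O((t\log t)^{1/4})$ by Iftimie, Sideris and Gamblin [ISG], and $O(t^{1/4})$ by Cao, Fan and Wang [CFW]. These use conservation of the moment of inertia, which is not available on $S$.

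### What is new

Our main purpose is to give a simple proof of the following statement, which implies (1) with the same dependence of the constant.

**Theorem 1.** For all $t\ge0$, we have $d(t)\le C\big((2+t)\log(2+t)\big)^{1/3}$.

The proof occupies Sections 2 and 3. The moment $\int e^{\lambda x}\theta$ satisfies a closed linear differential inequality, and by Hölder's inequality the same moment controls every trajectory. No iteration, cut-off functions or comparison argument are needed. We use no lemma from [CD] or [BC]. In particular, we prove the conservation laws and the first-moment bound.

Section 4, which is not needed for Theorem 1, lowers the exponent.

**Theorem 2.** For all $t\ge0$, we have $d(t)\le C(1+t)^{1/4}$.

To my knowledge, no bound with an exponent below $1/3$ was known on the cylinder. I do not claim that $1/4$ is optimal.

### Credit for ideas

The idea that energy controls the first moment is from [CD], and Step 1 below shortens their argument. Symmetrizing the Biot–Savart kernel is classical. Grönwall estimates for weights with exponential tails, and for high moments, appear in [ISG]. The quadratic structure of the symmetrized estimate is exploited in [CD] and [CFW]. Section 4 imitates the barrier proof of finite propagation speed for the porous medium equation [V].

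## 2. Setting

We take as known only the well-posedness theory of Yudovich type (see [K] and the appendix of [BD]). It gives a unique global solution with bounded, compactly supported vorticity. The velocity is bounded and continuous, its flow $Z_t$ consists of area-preserving homeomorphisms of $S$, and $\theta(Z_t(z),t)=\theta_0(z)$. Hence

$$
0\le\theta\le M,\qquad m:=\int\theta=\int\theta_0\le2\pi DM,\qquad \operatorname{supp}\theta(\cdot,t)=Z_t(\operatorname{supp}\theta_0).
$$

In double integrals, $\theta\theta'$ stands for $\theta(z,t)\theta(z',t)\,dz\,dz'$.

The horizontal velocity is $u_1=k*\theta$, with the odd kernel

$$
k(z)=\frac{-\sin y}{2(\cosh x-\cos y)}.
$$

We need three elementary facts:

$$
|k|\le\frac1{2|\sinh x|},\qquad e^{2|x|/3}k\in L^{3/2}(S),\qquad g:=2\Gamma-|x|+\log2\in L^1(S). \tag{2}
$$

The first follows from the identity $(\cosh x-\cos y)^2-\sinh^2x\sin^2y=(\cosh x\cos y-1)^2$. For the other two, note that $k=O(1/|z|)$ and $g=O(|\log|z||)$ at the origin, and that both are $O(e^{-|x|})$ at infinity.

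For smooth $f=f(x)$, differentiating along the flow gives $\frac d{dt}\int f\theta=\int f'u_1\theta$. Since $k$ is odd, this equals $\frac12\iint(f'(x)-f'(x'))\,k(z-z')\,\theta\theta'$. Thus

$$
\left|\frac d{dt}\int f\theta\right|\le\frac14\iint\left|\frac{f'(x)-f'(x')}{\sinh(x-x')}\right|\theta\theta'. \tag{3}
$$

In particular, $\int x\theta$ is conserved. After a translation we may assume that $\int x\theta=0$. Then $\operatorname{supp}\theta_0\subset\{|x|\le D\}$.

Let $X(t)$ be the horizontal coordinate of any particle starting in $\operatorname{supp}\theta_0$. Since $\theta(-z,t)$ is also a solution, in both theorems it suffices to bound $X(t)$ from above.

## 3. Proof of Theorem 1

**Step 1. The first moment.** The energy

$$
E(t)=\iint\Gamma(z-z')\,\theta\theta'=\iint\Gamma\big(Z_t(z)-Z_t(z')\big)\theta_0(z)\theta_0(z')\,dz\,dz'
$$

is conserved. Indeed, since $\nabla\Gamma$ is odd and $u\perp\nabla(\Gamma*\theta)$,

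$$
E(t)-E(0)=2\int_0^t\!\!\int\theta\,u\cdot\nabla(\Gamma*\theta)=0 .
$$

Here we may differentiate the integrand because distinct particles never meet. Fubini's theorem applies because $u$ is bounded and $\nabla\Gamma\in L^1+L^\infty$.

By the definition of $g$, the quantity $\iint|x-x'|\,\theta\theta'+\iint g(z-z')\,\theta\theta'$ is therefore constant. Its second term is at most $\|g\|_1Mm$ in absolute value. Also $m|x|=\left|\int(x-x')\theta(z',t)\,dz'\right|$, because the center of mass is zero. Hence

$$
m\int|x|\theta\le\iint|x-x'|\,\theta\theta'\le Dm^2+2\|g\|_1Mm,
$$

and so

$$
\int|x|\theta\le A:=2\pi D^2M+2\|g\|_1M\qquad(t\ge0). \tag{4}
$$

**Step 2. An exponential moment.** Fix $T\ge2$ and set

$$
r=(T\log T)^{1/3},\qquad \lambda=\frac{\log T}{r},\qquad F(t)=\int e^{\lambda x}\theta .
$$

Then $\lambda\le1$, $e^{\lambda r}=T$ and $\lambda^2/r=(\log T)/T$. By convexity of $\sinh$ on $[0,\infty)$,

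$$
|e^{\lambda x}-e^{\lambda x'}|=2e^{\lambda(x+x')/2}\sinh\frac{\lambda|x-x'|}2\le\lambda e^{\lambda(x+x')/2}\sinh|x-x'| .
$$

So (3) gives $F'\le\frac{\lambda^2}4\left(\int e^{\lambda x/2}\theta\right)^2$. By (4), the region $x>r$ carries mass at most $A/r$. Using the Cauchy–Schwarz inequality on that region, we get

$$
F'\le\frac{\lambda^2}4\left(me^{\lambda r/2}+\sqrt{AF/r}\right)^2\le m^2T+A\,\frac{\log T}{T}\,F .
$$

Since $F(0)\le me^D$, Grönwall's inequality yields

$$
F(t)\le(me^D+m^2T^2)\,T^A\le T^C\qquad(0\le t\le T). \tag{5}
$$

**Step 3. Trajectories.** We have $e^{\lambda x/3}\le e^{|x-x'|/3}e^{\lambda x'/3}$. So Hölder's inequality, (2) and $\theta^3\le M^2\theta$ give

$$
e^{\lambda x/3}|u_1(z,t)|\le\big\|e^{|x|/3}k\big\|_{3/2}\,\big\|e^{\lambda x/3}\theta\big\|_3\le CF(t)^{1/3}.
$$

Therefore $\frac d{dt}e^{\lambda X(t)/3}\le CF(t)^{1/3}$. Integrating, and using (5) and $X(0)\le D$, we obtain $e^{\lambda X(t)/3}\le T^C$ on $[0,T]$. In other words,

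$$
X(t)\le\frac{C\log T}{\lambda}=C(T\log T)^{1/3}\qquad(0\le t\le T).
$$

Taking $T=t+2$ proves Theorem 1, and with it (1). ∎

## 4. Proof of Theorem 2

We keep (2)–(4) and replace the exponential by the translates of

$$
\varphi(s)=\log(1+e^{2s}).
$$

This function satisfies

$$
\varphi'(s)=1+\tanh s\in(0,2),\qquad\varphi''(s)=\operatorname{sech}^2s,\qquad\tfrac12e^{-2|s|}\le\varphi(s)\le e^{2s}.
$$

Define

$$
U(a,t)=\int\varphi(x-a)\,\theta(z,t)\,dz\qquad(a\in\mathbb R).
$$

It is jointly continuous, smooth in $a$, and $C^1$ in $t$. As in Step 3 above, Hölder's inequality and (2) give

$$
|u_1(z,t)|\le C\left(\int e^{-2|x-x'|}\theta(z',t)\,dz'\right)^{1/3}\le C\,U(x,t)^{1/3}. \tag{6}
$$

We show that $U$ is a subsolution of a nonlocal version of $U_t=(U_{aa})^2$, the twice-integrated porous medium equation. We then compare it with a barrier.

**Step 1. A differential inequality.** For $f\in C^2(\mathbb R)$ with $f''$ of at most polynomial growth, put

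$$
Lf(a)=\int_{\mathbb R}e^{-|h|}f''(a+h)\,dh=\int_{\mathbb R}e^{-|h|}\big(f(a+h)-f(a)\big)\,dh .
$$

The two expressions agree by integration by parts. The second shows that $Lf(a)\le0$ whenever $f$ has a global maximum at $a$.

In the first expression for $LU$, substitute $s=x-a-h$ and use $|h|\le|x-a|+|s|$. Since $\int_{\mathbb R}e^{-|s|}\operatorname{sech}^2s\,ds=\pi-2>1$, we get

$$
LU(a,t)\ge\int e^{-|x-a|}\theta\ge\frac12\int\operatorname{sech}(x-a)\,\theta\ge0 .
$$

On the other hand,

$$
\frac{\varphi'(x-a)-\varphi'(x'-a)}{\sinh(x-x')}=\operatorname{sech}(x-a)\operatorname{sech}(x'-a).
$$

So (3) gives

$$
\partial_tU\le\frac14\left(\int\operatorname{sech}(x-a)\,\theta\right)^2\le(LU)^2. \tag{7}
$$

**Step 2. A barrier.** Let $P(a)=m\varphi(D-a)$. Since $\varphi$ is increasing and $2$-Lipschitz, the support condition on $\theta_0$ and (4) give

$$
U(a,0)\le P(a),\qquad U(a,t)\le P(a)+2A. \tag{8}
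$$

For $T>0$ and $R\ge1$, define

$$
V(a)=\frac{1+(2R-a)_+^9}{R^9},\qquad B(a,t)=P(a)+2A\left(1+\frac tT\right)V(a).
$$

The first expression for $L$ gives

$$
\begin{aligned}
LP(a)&\le me^{D-a}\int_{\mathbb R}e^{|s|}\operatorname{sech}^2s\,ds\le Ce^{-a},\\
LV(a)&\le CR^{-9}\big(1+(2R-a)_+\big)^7\le CR^{-2}V(a)^{7/9}.
\end{aligned}\tag{9}
$$

*Claim.* There is $C_1=C_1(D,M)\ge1$ such that $U<B$ on $\mathbb R\times[0,T]$ whenever $R^4>C_1T$.

Suppose that the closed set $K=\{(a,t)\in\mathbb R\times[0,T]:U\ge B\}$ is nonempty. By (8), at every point of $K$ we have $t>0$ and $V(a)\le1$, and hence $a>R$. Moreover, $U(a,t)\to0$ as $a\to+\infty$, uniformly on $[0,T]$, while $B\ge2AR^{-9}$. Thus $K$ is compact.

Choose $(a,t)\in K$ with $t$ minimal. Then $(U-B)(\cdot,t)$ attains its global maximum, zero, at $a$, and $U-B<0$ at all earlier times. At $(a,t)$ we therefore have

$$
\partial_tB\le\partial_tU,\qquad 0\le LU\le LB .
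$$

Since $a>R$ and $V\ge R^{-9}$, we have $e^{-a}\le CR^{-9}\le CR^{-2}V(a)^{7/9}$. So (9) gives $LB\le CR^{-2}V(a)^{7/9}$ at this point. Using (7) and $V(a)\le1$, we find

$$
\frac{2A}{T}V(a)=\partial_tB\le(LB)^2\le CR^{-4}V(a)^{14/9}\le CR^{-4}V(a).
$$

Hence $R^4\le C_1T$ for some $C_1=C_1(D,M)\ge1$. This proves the claim.

**Step 3. Conclusion.** Take $R=(1+C_1T)^{1/4}$. For $x\ge2R$ and $0\le t\le T$, the claim gives

$$
U(x,t)\le me^{2D-4R}+4AR^{-9}\le CR^{-9}.
$$

By (6), $|u_1|\le CR^{-3}$ in that region. Since $T\le R^4$, it follows that

$$
X(T)\le\max(D,2R)+CTR^{-3}\le CR\le C(1+T)^{1/4}.
$$

As $T>0$ was arbitrary, Theorem 2 follows. ∎
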